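\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Om}{\Omega}
\newcommand{\Sg}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\rd}{\,{\rm d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp growth for anisotropic minimal graphs]{The sharp growth rate in the Liouville theorem for anisotropic minimal graphs with free boundary}
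\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an anisotropic minimal graph with free boundary over any $C^2$ convex domain of $\R^n$ is flat if the graph function grows on one side at most like $|x|(\log|x|)^\gamma$, where $(n-3)\gamma<1$. For every $n\ge4$ this fails at $\gamma=\frac1{n-3}$, already for the area functional. Over a half-space, and for smooth integrands, the growth can be relaxed to $|x|^{1+\alpha}$. We also obtain a polynomial gradient estimate that is independent of the domain. These results improve the half-space Liouville theorem and the exponential gradient estimate of Wang--Wei--Xia--Zhang.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$ and $F$ is a uniformly elliptic integrand on $\R^{n+1}$. This means that $F$ is one-homogeneous and that, away from the origin, it is positive and $C^2$ with $D^2(F^2)>0$. We do not assume that $F$ is even. Put $f(y)=F(-y,1)$. Let $\Om\subset\R^n$ be a convex domain with (possibly empty) $C^2$ boundary and outer unit normal $N$. The critical points of the anisotropic area $\int_\Om f(Du)\rd x$ under unconstrained variations solve
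\begin{equation}\label{eq:main}
\Div\big(Df(Du)\big)=0\ \text{ in }\Om,\qquad Df(Du)\cdot N=0\ \text{ on }\p\Om .
\end{equation}
Their graphs are called \emph{anisotropic minimal graphs with free boundary}. For $F(\xi)=|\xi|$, problem \eqref{eq:main} is the minimal surface equation with the Neumann condition $\p_Nu=0$.

When $\Om=\R^n$, all solutions are affine for $n\le3$ by Jenkins \cite{Je} and Simon \cite{Si77}, while Mooney--Yang \cite{MY} found counterexamples for $n\ge4$. In every dimension, solutions of one-sided linear growth are affine by Bombieri--De Giorgi--Miranda \cite{BDM} and Simon \cite{Si76}. Yang \cite{Ya} recently proved a growth gap for the gradient: if $F$ is smooth, an entire solution with $|Du|=o(|x|^\alpha)$ is affine, where $\alpha=\alpha(n,F)>0$.

For the half-space $\R^n_+=\{x_1>0\}$, Wang--Wei--Xia--Zhang \cite{WWXZ} proved that a solution of \eqref{eq:main} with $u\ge-C(1+|x|)$ is affine. They later removed the growth assumption for $n=3$ and smooth $F$ \cite{WWXZ2}. For capillary graphs in low dimensions see Edelen--Li--Zhu \cite{ELZ}. General convex domains were treated for affine Dirichlet data by Edelen--Wang \cite{EW} and Du--Mooney--Yang--Zhu \cite{DMYZ}. The free boundary problem is closer to that of minimal graphs over manifolds of nonnegative curvature, for which see Ding--Jost--Xin \cite{DJX}.

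Our main result extends the theorem of \cite{WWXZ} to all convex domains and beyond linear growth.

\begin{theorem}\label{thm:log}
Let $F$ be a uniformly elliptic integrand, let $\Om\subset\R^n$ be a $C^2$ convex domain, and let $u\in C^2(\overline\Om)$ solve \eqref{eq:main}. Suppose that
\begin{equation}\label{eq:growth}
u(x)\ge-C_0(1+|x|)\big(\log(2+|x|)\big)^\gamma\quad\text{in }\Om
\end{equation}
for some $C_0\ge0$ and some $\gamma\ge0$ with $(n-3)\gamma<1$. Then $u$ is affine.
\end{theorem}

The range of $\gamma$ cannot be enlarged.

\begin{theorem}\label{thm:example}
Let $n\ge4$ and $F(\xi)=|\xi|$. There are a smooth convex domain $\Om\subset\R^n$ and a non-affine solution $u\in C^\infty(\overline\Om)$ of \eqref{eq:main} with
\[
|u(x)|\le C(1+|x|)\big(\log(2+|x|)\big)^{\frac1{n-3}} .
\]
\end{theorem}

Thus no power of $|x|$ can be gained over general convex domains. Over the half-space a power can be gained.

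\begin{theorem}\label{thm:half}
Let $F$ be a uniformly elliptic integrand that is smooth away from the origin. There is $\alpha=\alpha(n,F)>0$ such that every solution $u\in C^2(\overline{\R^n_+})$ of \eqref{eq:main} on $\R^n_+$ with $u\ge-C_0(1+|x|)^{1+\alpha}$ is affine.
\end{theorem}

As in \cite{DPM,WWXZ}, the choice $F(\xi)=|\xi|-\xi_1\cos\theta$ covers the capillary problem.

\begin{corollary}
For $\theta\in(0,\pi)$ there is $\alpha=\alpha(n,\theta)>0$ such that every minimal graph over $\R^n_+$ with constant contact angle $\theta$ and $u\ge-C_0(1+|x|)^{1+\alpha}$ is flat.
\end{corollary}

The gradient estimate in \cite{WWXZ} is exponential in the height. Our proofs need a polynomial one. For entire solutions of the minimal surface equation such an estimate is due to Bombieri--Giusti \cite{BG}.

\begin{theorem}\label{thm:grad}
There is $C=C(n,F)$ such that, for every $C^2$ convex domain $\Om$ and every solution $u\in C^2(\overline\Om)$ of \eqref{eq:main},
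\[
|Du(x)|\le C\Big(1+\frac1r\sup_{\Om\cap B_r(x)}\big(u-u(x)\big)\Big)^{C}\qquad\text{for all }x\in\overline\Om,\ r>0 .
\]
The same holds with $u(x)-u$ in place of $u-u(x)$.
\end{theorem}

By Theorems \ref{thm:log} and \ref{thm:example}, condition \eqref{eq:growth} forces flatness for all $F$ and all convex $\Om$ if and only if $(n-3)\gamma<1$. We do not decide the finer question of growth $o(|x|(\log|x|)^{1/(n-3)})$. In Theorem \ref{thm:half} the exponent is not explicit. It has to depend on $F$, because the examples of \cite{MY} grow like $|x|^{1+\alpha}$ with $\alpha$ arbitrarily small and, as observed in \cite{WWXZ}, restrict to solutions on $\R^n_+$.

We now outline the proof of Theorem \ref{thm:log}. By Theorem \ref{thm:grad}, the maximum of $w=f(Du)$ on balls grows very slowly. So there are long ranges of scales on which it changes by a factor of at most $1+\ep$, where $\ep$ is roughly $1/\log R$ at scale $R$. In this situation the graph contains an almost flat sheet. The qualitative form of this fact, for entire graphs, is the starting point of \cite{Ya}. We prove a quantitative form: the sheet has scale-invariant energy at most $\ep^{1-o(1)}$. No Poincar\'e inequality on the whole graph is used, so other sheets may be present.

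We then follow the sheet in the vertical direction by means of a sup-convolution. If it were obstructed along a vertical tube of length $R$ and radius $s$, its energy would be at least about $(s/R)^{n-3}$, the capacity of the tube. Hence $u$ falls by $R$ within horizontal distance about $\ep^{1/(n-3)}R+R/\sup w$. By \eqref{eq:growth} the second term must dominate. In that case a Busemann function argument, modelled on \cite{CG}, shows that $u$ is affine.

The level sets in Theorem \ref{thm:example} are close to a hyperplane through the vertex of a convex cone. That such hyperplanes can be stable or minimizing from dimension four on is known from work of Morgan \cite{Mo}, Leonardi--Vianello \cite{LV} and Vianello \cite{Vi} on circular cones. Our cone is cylindrical near the hyperplane, and this is why the growth is only logarithmically superlinear.

\medskip
\noindent\emph{Organization of the paper.} Section \ref{sec:2} contains the basic identities. In Section \ref{sec:3} we prove Sobolev and mean value inequalities with constants independent of $\Om$. Section \ref{sec:4} contains the estimates on the flat sheet. Theorems \ref{thm:grad}, \ref{thm:log} and \ref{thm:half} are proved in Section \ref{sec:5}, and Theorem \ref{thm:example} in Section \ref{sec:6}.

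\section{Preliminaries}\label{sec:2}

Unless stated otherwise, $c$, $C$ and the constants implicit in $\asymp$ depend only on $n$ and $F$.

\subsection{Elliptic integrand}
We normalize $F$ so that $F(\xi)\ge|\xi|$. The dual gauge $F^\circ(z)=\sup_{\xi\neq0} z\cdot\xi/F(\xi)$ is again a uniformly elliptic integrand, and $DF$ maps $\mathbb S^n$ diffeomorphically onto $\{F^\circ=1\}$. By ellipticity,
\begin{equation}\label{eq:ell}
F(\xi)-\xi\cdot DF(\xi')\asymp|\xi-\xi'|^2\asymp|DF(\xi)-DF(\xi')|^2\qquad(\xi,\xi'\in\mathbb S^n).
\end{equation}
Consequently, for all nonzero $\xi,\xi'$,
\begin{equation}\label{eq:mono}
\big(DF(\xi)-DF(\xi')\big)\cdot(\xi-\xi')\asymp(|\xi|+|\xi'|)\,|DF(\xi)-DF(\xi')|^2 .
\end{equation}

\subsection{Anisotropic minimal graph}
Let $u$ solve \eqref{eq:main}. Let $\Sg$ be its graph in the cylinder $\cC=\overline\Om\times\R$, with area measure $\mu$ and tangential gradient $\na$. We identify sets and functions on $\overline\Om$ with their lifts to $\Sg$, and we extend functions to $\cC$ vertically. Put
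\[
U(x,t)=t-u(x),\quad W=|DU|,\quad\nu=DU/W,\quad w=F(DU)=f(Du),\quad X=DF(\nu).
\]
Then $1\le W\le w\le CW$, $\rd\mu=W\rd x$ and $|\na\phi|\le|D\phi|\le W|\na\phi|$. Test functions are Lipschitz with compact support; they need not vanish on $\p\Sg$. We shall use the symmetry
\begin{equation}\label{eq:sym}
\tilde u(x)=-u(-x),
\end{equation}
which produces a solution on $-\Om$ for the same $F$.

The field $X$ is $C^1$, bounded, divergence free and tangent to $\p\cC$. Its flow $\Phi_s$ therefore preserves $\cC$ and its volume, and projects to a volume preserving flow on $\overline\Om$. Since $X\cdot DU=w\ge1$, the map $(p,s)\mapsto\Phi_s(p)$ is injective on $\Sg\times\R$. Its Jacobian is $F(\nu(p))$.

Let $L=\{e\in\R^{n+1}:\cC+\R e=\cC\}$ and $\psi_e=e\cdot\nu/F(\nu)$. Note that $e_{n+1}\in L$ and $\psi_{e_{n+1}}=1/w$. We write $|\na\phi|_F^2=F(\nu)^2D^2F(\nu)(\na\phi,\na\phi)\asymp|\na\phi|^2$ and
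\[
\cE(\phi,\zeta)=\int_\Sg F(\nu)^2D^2F(\nu)(\na\phi,\na\zeta)\rd\mu=\int_\Om w^2D^2f(Du)(D\phi,D\zeta)\rd x .
\]
The next lemma is a weak form, for convex domains, of identities in \cite{WWXZ,WWXZ2}.

\begin{lemma}
There is a Radon measure $q\ge c|\na\nu|^2\mu$ on $\Sg$ such that
\begin{equation}\label{eq:jacobi}
\cE(\psi_e,\zeta)=\int\psi_e\zeta\rd q\qquad\text{for all }e\in L\text{ and all test functions }\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=Df(Du)$, so that $D_YY=D^2f\,Dw$. Every $C^1$ field satisfies $\Div(D_YY-Y\Div Y)=\tr((DY)^2)-(\Div Y)^2$ in the integrated sense, by approximation. On $\p\Om$ we have $D_YY\cdot N=-D_YN\cdot Y\le0$, because $Y$ is tangent and $\Om$ is convex. Hence
\[
\int_\Om D^2f(Dw,D\zeta)\rd x=-\int\zeta\rd q_0,\qquad q_0=\tr((DY)^2)\rd x+(D_YN\cdot Y)\,\cH^{n-1}|_{\p\Om}.
\]
Moreover $\tr((DY)^2)=\tr((DX)^2)=\tr((D^2F(\nu)\na\nu)^2)\ge c|\na\nu|^2$. Put $q=wq_0$. For $e\in L$ let $b=e\cdot DU$, so that $\psi_e=b/w$. Differentiating the weak form of \eqref{eq:main} along $e$ gives $\int D^2f(Db,D\zeta)\rd x=0$. Therefore
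\[
\cE(\psi_e,\zeta)=\int D^2f\big(Db,D(w\zeta)\big)\rd x-\int D^2f\big(Dw,D(b\zeta)\big)\rd x=\int b\zeta\rd q_0 .\qedhere
\]
\end{proof}

If $\psi_e>0$, testing with $\zeta/\psi_e$ gives
\begin{equation}\label{eq:logpsi}
\cE(\log\psi_e,\zeta)=\int\zeta|\na\log\psi_e|_F^2\rd\mu+\int\zeta\rd q .
\end{equation}
With $e=e_{n+1}$ and the test function $\zeta^2$, Cauchy--Schwarz yields
\begin{equation}\label{eq:stab}
\int\zeta^2\rd q\le\cE(\zeta,\zeta),\qquad\int\zeta^2|\na\log w|_F^2\rd\mu\le4\,\cE(\zeta,\zeta).
\end{equation}

\section{Mean value inequality}\label{sec:3}

For $p=(x,t)\in\cC$ we write $\Om_r(x)=\overline\Om\cap B_r(x)$, $V(x,r)=|\Om_r(x)|$, $\cC_r(p)=\cC\cap B^{n+1}_r(p)$ and $\cB_r(p)=\Sg\cap\cC_r(p)$. By convexity, $V(x,r)/r^n$ is nonincreasing and $|\cC_r(p)|\asymp rV(x,r)$. No lower bound for $V(x,r)/r^n$ is assumed. Integrals over subsets of $\Sg$ are taken with respect to $\mu$ unless indicated. All results of this section use \eqref{eq:main} only in a fixed multiple of the ball concerned.

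\subsection{Area growth estimates}
For $S\subset\cB_{r/2}(p)$ let $\widehat S=\{\Phi_s(a):a\in S,\ |s|<c_0r\}$, where $c_0$ is so small that $\widehat S\subset\cC_r(p)$. Then $|\widehat S|\asymp r\mu(S)$. In particular $\mu(\cB_r(p))\le CV(x,r)$ for all $p\in\cC$ and $r>0$.

\begin{lemma}\label{lem:layer}
Let $\cD=\cC_r(p)$, and let all balls be centred at $p$.

{\rm(i)} For Lipschitz $\phi$ and Borel $S\subset\cB_{r/2}$,
\[
\int_S|\phi|\le Cr\int_{\cB_r}|\na\phi|+C\Big(\frac{r\mu(S)}{|\cD|}\Big)^{\frac1{n+1}}\int_{\cB_r}|\phi| .
\]

{\rm(ii)} Let $\phi_1,\phi_2$ be Lipschitz with values in $[0,1]$ and $\phi_1\phi_2=0$. Let $S'=\cB_r\cap\{\phi_1+\phi_2>0\}$ and $\eta\le\frac12$. Suppose either that $S'$ lies in an open slab $\Pi$ with $|\Pi\cap\cD|\le\eta|\cD|$, or that $|\nu\cdot(a-b)|\le\eta r$ on $S'$ for all $a,b\in\cD$. Then
\[
\min_{i}\int_{\cB_{r/2}}\phi_i\le Cr\int_{\cB_r}\big(|\na\phi_1|+|\na\phi_2|\big)+C\eta^{\frac1{n+1}}\frac{|\cD|}r .
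\]
\end{lemma}

\begin{proof}
Decreasing $r$ slightly, we may assume that $\Sg$ meets the sphere of radius $r$ in a $\mu$-null set. Let $\theta$ be a mollifier on $\R$ and $T=k\theta(kU)\phi\,DU$. Below, $o(1)$ refers to $k\to\infty$. Using the averaged homotopy operator of \cite{IL}, define
\[
P(a)=\fint_\cD\int_0^1T\big(b+s(a-b)\big)\cdot(a-b)\rd s\rd b .
\]
The homotopy formula gives $|DP-T|(a)\le Cr\fint_\cD\int_0^1|{\rm curl}\,T|(b+s(a-b))\rd s\rd b$. For $h\ge0$ and $s\in[0,1]$ we have $\int_\cD\fint_\cD h(b+s(a-b))\rd b\rd a\le2^{n+1}\int_\cD h$, by a change of variable in $a$ if $s\ge\frac12$ and in $b$ otherwise. Since $|{\rm curl}\,T|\le Ck\theta(kU)W|\na\phi|$, the coarea formula gives
\[
\int_\cD|DP-T|\le Cr\int_{\cB_r}|\na\phi|+o(1),\qquad\int_\cD|T|\le\int_{\cB_r}|\phi|+o(1).
\]
For $a\in S$ and $s\in(c_0r/2,c_0r)$, the line integral of $T$ along the flow from $\Phi_{-s}(a)$ to $\Phi_s(a)$ is $\phi(a)+o(1)$. Integrating in $a$ and averaging in $s$, we obtain for every constant $m$
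\begin{equation}\label{eq:trace}
\int_S|\phi|\le\frac Cr\int_{\widehat S}|P-m|+Cr\int_{\cB_r}|\na\phi|+o(1).
\end{equation}
By John's lemma, the inequality $(\fint|P-\fint P|^{\frac{n+1}n})^{\frac n{n+1}}\le C(n)r\fint|DP|$ holds on every convex body of diameter at most $2r$. Together with H\"older's inequality and \eqref{eq:trace}, this proves (i).

In the second case of (ii) take $\phi=\phi_1$. The definition of $P$ gives $\int_\cD|P|\le C\eta|\cD|+o(1)$, and \eqref{eq:trace} applies with $m=0$.

In the first case, $\cD\setminus\Pi$ has at most two convex components, and one of them has volume at least $|\cD|/4$. Take $\phi=c_1\phi_1+c_2\phi_2$ with $|c_1|+|c_2|=1$, chosen so that $P$ has the same mean $m$ on each component. Since $\int_{\cD\setminus\Pi}|T|=o(1)$, Poincar\'e's inequality gives $\int_{\cD\setminus\Pi}|P-m|\le Cr^2\int_{\cB_r}|\na\phi|+o(1)$. As in (i), $\int_{\cD\cap\Pi}|P-m|\le C\eta^{1/(n+1)}r\int_\cD|DP|$. Now use \eqref{eq:trace} and $|\phi|=|c_1|\phi_1+|c_2|\phi_2$.
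\end{proof}

Let $p\in\Sg$ and $\vartheta(r)=r\mu(\cB_r(p))/|\cC_r(p)|$. Part (i) with $\phi=1$ gives $\vartheta(r/2)\le C\vartheta(r)^{1+1/(n+1)}$. If $\vartheta(r)$ were small, then $\vartheta(2^{-j}r)\to0$, which is impossible on a $C^1$ graph. Thus
\begin{equation}\label{eq:area}
\mu(\cB_r(p))\asymp V(x,r),\qquad\mu(\cB_r(p'))\ge c\,(r/R)^n\mu(\cB_R(p))\quad\text{for }p'\in\cB_R(p),\ r\le R .
\end{equation}

\subsection{Sobolev inequality}
From now on, all balls $\cB_r$ are centred on $\Sg$.

\begin{proposition}\label{prop:sob}
If $\phi$ is Lipschitz and supported in $\cB_R$, then
\begin{gather}
\int|\phi|\le C\Big(\frac{\mu(\{\phi\ne0\})}{\mu(\cB_R)}\Big)^{\frac1n}\int\big(R|\na\phi|+|\phi|\big),\label{eq:FK}\\
\Big(\fint_{\cB_R}|\phi|^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le C\fint_{\cB_R}\big(R|\na\phi|+|\phi|\big).\label{eq:sob}
\end{gather}
There is $\delta_0=\delta_0(n,F)>0$ such that every Lipschitz $\phi$ with $\mu(\{\phi>0\}\cap\cB_{2R})\le\delta_0\mu(\cB_{2R})$ satisfies
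\begin{equation}\label{eq:poinc}
\mu(\{\phi\ge1\}\cap\cB_R)\le R\int_{\cB_{2R}}|\na\phi| .
\end{equation}
\end{proposition}

\begin{proof}
Let $y$ be the quotient in \eqref{eq:FK}; we may assume that it is small. Put $r=Ky^{1/n}R\le R$, and cover $\{\phi\neq0\}$ by balls $\cB_{r/2}(p_i)$ whose doubles have bounded overlap. Apply Lemma \ref{lem:layer}(i) to $\{\phi\ne0\}\cap\cB_{r/2}(p_i)$ and sum. By \eqref{eq:area}, the last terms are absorbed if $K=K(n,F)$ is large. This gives \eqref{eq:FK}.

For $k\in\mathbb Z$ let $\phi_k=\min\{(|\phi|-2^k)_+,2^k\}$, and put
\[
a_k=2^k\Big(\frac{\mu(\{|\phi|>2^k\})}{\mu(\cB_R)}\Big)^{\frac{n-1}n},\qquad b_k=\fint_{\cB_R}(R|\na\phi_k|+\phi_k).
\]
By \eqref{eq:FK}, $a_{k+1}\le Ca_k^{1/n}b_k^{(n-1)/n}$. Hence $\sum a_k\le C\sum b_k$, which implies \eqref{eq:sob}.

For \eqref{eq:poinc}, let $b=R\fint_{\cB_{2R}}|\na\phi|$ and $y_j=\mu(\{\phi>1-2^{-j}\}\cap\cB_{(1+2^{-j})R})/\mu(\cB_{2R})$. Applying \eqref{eq:FK} to a truncation of $\phi$ times a cut-off gives $y_{j+1}\le C2^jy_j^{1/n}(b+y_j)$. If $\delta_0$ is small, then either some $y_j\le b$ or $y_j\to0$. In both cases \eqref{eq:poinc} follows.
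\end{proof}

We call a set \emph{thin} in $\cB_r$ if it occupies at most the fraction $\delta_0$ of $\mu(\cB_r)$, and \emph{thick} otherwise.

\subsection{Iteration argument}

\begin{proposition}\label{prop:mv}
Let $H>0$ be Lipschitz on $\cB_{8R}$. Suppose that for all $\alpha\in[0,1]$ and all test functions $\zeta$ on $\cB_{8R}$,
\begin{equation}\label{eq:cacc}
\int H^{2\alpha}|\na\log H|^2\zeta^2\le A\int H^{2\alpha}|\na\zeta|^2 .
\end{equation}
If $h>0$ and $\{H>h\}$ is thin in $\cB_{4R}$, then $\fint_{\cB_R}H^2\le C_Ah^2$. If \eqref{eq:cacc} holds for all $\alpha\ge0$, then $\sup_{\cB_R}H\le C_Ah$.
\end{proposition}

\begin{proof}
Take $h=1$. The case $\alpha=0$ and \eqref{eq:poinc} give $\mu(\{\log H\ge\lambda\}\cap\cB_{2R})\le C_A\mu(\cB_{2R})/\lambda$ for $\lambda>0$. Let $\|\cdot\|_{s,r}$ be the averaged $L^s$ norm on $\cB_r$, and let $s_0=2$, respectively $s_0=\infty$. Applying \eqref{eq:sob} to $(H^\alpha\zeta)^2$ and iterating as usual, we get
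\[
\|H\|_{s_0,r'}\le\Big(\frac{C_AR}{r-r'}\Big)^{C/s}\|H\|_{s,r}\qquad(0<s\le1,\ R\le r'<r\le2R).
\]
The lemma of Bombieri--Giusti (\cite{BG}; see \cite[Lemma 2.2.6]{SC}) states that these two properties imply $\|H\|_{s_0,R}\le C_A$.
\end{proof}

If $g>0$ is a supersolution, that is, $\cE(g,\zeta)\ge0$ for $\zeta\ge0$, then $H=1/g$ satisfies \eqref{eq:cacc} for all $\alpha\ge0$ with $A=A(n,F)$. This follows by testing with $g^{-2\alpha-1}\zeta^2$, and it applies in particular to $H=w$.

The next lemma is in the spirit of Allard \cite{Al} and Bellettini \cite{Be}. By \eqref{eq:ell}, $1-\psi_e\asymp|X-e|^2$ when $F^\circ(e)=1$.

\begin{lemma}\label{lem:eps}
For $k\in(0,\frac12)$ there is $\eta=\eta(n,F,k)>0$ with the following property. If $e\in L$, $F^\circ(e)=1$ and $\fint_{\cB_{2R}}(1-\psi_e)\le\eta$, then $\psi_e\ge1-k$ on $\cB_R$.
\end{lemma}

\begin{proof}
Let $\phi=(b-\psi_e)_+$ with $b\in[\frac12,1]$. Testing \eqref{eq:jacobi} with $\phi\zeta^2$ and using \eqref{eq:stab} gives
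\[
b\int\phi\zeta^2\rd q=\int\phi^2\zeta^2\rd q-\cE(\phi\zeta,\phi\zeta)+\int\phi^2|\na\zeta|_F^2\le\int\phi^2|\na\zeta|_F^2 .
\]
Since $\phi\le C$ and $|\na\phi|\le C|\na\nu|$, it follows that $\int|\na(\phi^{3/2}\zeta)|^2\le C\int_{\{\phi>0\}}|\na\zeta|^2$. Let $b_j=1-k+2^{-j-1}k$ and $y_j=\mu(\{\psi_e<b_j\}\cap\cB_{(1+2^{-j})R})/\mu(\cB_{2R})$. Then \eqref{eq:FK} and Cauchy--Schwarz give $y_{j+1}\le Ck^{-3/2}8^jy_j^{1+1/n}$. As $y_0\le2\eta/k$, we have $y_j\to0$ for small $\eta$.
\end{proof}

\section{Integral estimates}\label{sec:4}

Fix $\tau\in(0,\frac1{10})$ and $B\ge1$. In this section $c$ and $C$ may also depend on $\tau$ and $B$, and $\ep>0$ is sufficiently small in terms of all fixed parameters. We write
\[
a\lesssim b\quad\text{if}\quad a\le\ep^{-C(n)\tau}b,
\]
where $C(n)$ depends \emph{only on $n$}. Thus $\lesssim$ absorbs constants and powers of $\log(1/\ep)$.

\subsection{The flat sheet}
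Let $p_0\in\Sg$, and let $g$ be Lipschitz on $\cB_{1/\ep}(p_0)$ with
\begin{equation}\label{eq:g}
g\ge0,\qquad g(p_0)\le2\ep,\qquad\cE(g,\zeta)\ge\int\zeta\rd q\quad\text{for }\zeta\ge0 .
\end{equation}
Balls with no indicated centre are centred at $p_0$.

\begin{lemma}\label{lem:spread}
Let $\cB_{16r}(p)\subset\cB_{1/\ep}$, and let $\Psi$ be a vector valued Lipschitz function on $\cB_{16r}(p)$ with $|\na\Psi|\le20|\na\nu|$.

{\rm(i)} For $A\ge2$ there is $b=b(n,F,A)\in(0,1)$ with the following property. Let $t>0$, $\Gamma=t+g+b|\Psi|^2$ and $H=h(\Gamma)$, where $h>0$ is continuous and piecewise $C^1$ with $-A\le sh'(s)/h(s)\le\frac12-\frac1A$. Then, for $\alpha\in[0,1]$ and test functions $\zeta$ on $\cB_{16r}(p)$,
\begin{equation}\label{eq:Gamma}
\int H^{2\alpha}\Big(\frac{|\na\Gamma|^2}{\Gamma^2}+\frac{|\na\nu|^2}\Gamma\Big)\zeta^2\le C_A\int H^{2\alpha}|\na\zeta|^2 .
\end{equation}

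{\rm(ii)} Let $B'$ be fixed. If $\{g+|\Psi|^2\le t\}$ occupies at least the fraction $\ep^{B'}$ of $\cB_r(p)$, then $\{g+|\Psi|^2\le\ep^{-\tau/2}t\}$ is thick in $\cB_{4r}(p)$.
\end{lemma}

\begin{proof}
(i) The function $\theta(s)=h(s)^{2\alpha}/s$ satisfies $2/A\le-s\theta'/\theta\le1+2A$. Write $\na g=\na\Gamma-E$, where $|E|^2\le Cb\Gamma|\na\nu|^2$. Testing \eqref{eq:g} with $\theta(\Gamma)\zeta^2$ and using Young's inequality, we get
\[
\int\big(|\theta'||\na\Gamma|^2+\theta|\na\nu|^2\big)\zeta^2\le C\int|\theta'||E|^2\zeta^2+C\int\frac{\theta^2}{|\theta'|}|\na\zeta|^2 .
\]
Since $|\theta'||E|^2\le CAb\,\theta|\na\nu|^2$, the first term on the right is absorbed for small $b$.

(ii) Take $H=\Gamma^{-A}$. Then $\fint_{\cB_r(p)}H^2\ge\ep^{B'}(2t)^{-2A}$. By Proposition \ref{prop:mv}, the set $\{\Gamma\le C_A\ep^{-B'/(2A)}t\}$ is thick in $\cB_{4r}(p)$. Choose $A>B'/\tau$.
\end{proof}

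\begin{proposition}\label{prop:sheet}
There is a unit vector $\nu_0$ such that $G=g+|\nu-\nu_0|^2$ has the following properties for all $R\in[\ep^B,\ep^{-1/2}]$. The set $\{G\le\ep^{1-\tau}\}$ is thick in $\cB_R$, and
\begin{equation}\label{eq:sheet}
\int_{\cB_R\cap\{G\le\ep^\tau\}}\big(G+R^2|\na G|^2\big)\lesssim\ep\,\mu(\cB_R).
\end{equation}
\end{proposition}

\begin{proof}
Let $r_0=\ep^{B+1}$. Proposition \ref{prop:mv} for $H=1/(g+\ep)$ shows that $\{g\le C\ep\}$ is thick in $\cB_{r_0}$. Covering $\mathbb S^n$ by balls of radius $\sqrt\ep$, we find $\nu_0$ such that $\{G\le C\ep\}$ occupies at least the fraction $c\ep^{n/2}$ of $\cB_{r_0}$. The first assertion follows from \eqref{eq:area} and Lemma \ref{lem:spread}(ii).

Put $r=\ep^{-\tau}R$ and $\Psi(p)=(\nu-\nu_0,\ \nu\cdot(p-p_0)/r)$. Then $|\na\Psi|\le20|\na\nu|$ on $\cB_{16r}$, because $\nu$ is normal to $\Sg$. Let $A=2/\tau$ and $\Gamma=\ep+g+b|\Psi|^2$. On $\cB_{r_0}$ we have $g+|\Psi|^2\le G+\ep^2$. So Lemma \ref{lem:spread}(ii) shows that $\{\Gamma\le\ep^{1-\tau}\}$ is thick in $\cB_{4r}$. We claim that
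\begin{equation}\label{eq:gap}
\{\ep^{1-3\tau}\le\Gamma\le\ep^{\tau/2}\}\text{ is thin in }\cB_{4r}.
\end{equation}

Let $\lambda=\log\Gamma/\log\ep$. By \eqref{eq:Gamma} with $\alpha=0$, we have $r\fint_{\cB_{8r}}|\na\lambda|\to0$ as $\ep\to0$. Choose piecewise linear functions $\phi_1,\phi_2$ of $\lambda$ as follows: $\phi_1=1$ for $\lambda\ge1-\tau$ and $\phi_1=0$ for $\lambda\le1-2\tau$; $\phi_2=1$ on $[\tau/2,1-3\tau]$ and $\phi_2=0$ outside $(\tau/4,1-2\tau)$. On $\cB_{8r}\cap\{\phi_1+\phi_2>0\}$ we have
\[
|\nu-\nu_0|+|\nu_0\cdot(p-p_0)|/r\le\eta:=C\ep^{\tau/8}.
\]
If the width of $\cC_{8r}(p_0)$ in the direction $\nu_0$ is at most $\sqrt\eta\,r$, the second hypothesis of Lemma \ref{lem:layer}(ii) holds with $C\sqrt\eta$. Otherwise the first one holds with $C\sqrt\eta$. Indeed, for a convex body in $\R^{n+1}$, the area of a section times the width normal to it is at most $n+1$ times the volume. In both cases $\min_i\fint_{\cB_{4r}}\phi_i\to0$. As $\fint_{\cB_{4r}}\phi_1\ge\delta_0$, this proves \eqref{eq:gap}.

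Now let $t_1=3\ep^\tau$ and $H^2=\min\{\Gamma^{1-\tau},\ t_1^{1-\tau}(t_1/\Gamma)^{2A}\}$. Outside the set in \eqref{eq:gap} we have $H^2\le\ep^{1-4\tau}$. Hence $\fint_{\cB_r}H^2\lesssim\ep$ by Proposition \ref{prop:mv}. On $\cB_R\cap\{G\le\ep^\tau\}$ we have $\Gamma\le t_1$, so $H^2\ge\Gamma\ge bG$, and also $|\na G|\le|\na\Gamma|+C|\na\nu|$. Since $\mu(\cB_r)\lesssim\mu(\cB_R)$, estimate \eqref{eq:sheet} follows from \eqref{eq:Gamma} with $\alpha=1$.
\end{proof}

\subsection{Almost calibrated segments}
For the rest of this section $p_0=(x_0,u(x_0))$, and we assume
\begin{equation}\label{eq:M}
w\le M\le\ep^{-B}\ \text{ on }\Om_{1/\ep}(x_0),\qquad w(x_0)\ge(1-\ep)M .
\end{equation}
By \eqref{eq:logpsi}, $g=\log(M/w)$ satisfies \eqref{eq:g}. Let $\nu_0$ and $G$ be as in Proposition \ref{prop:sheet}, and put $e_0=DF(\nu_0)$ and $\delta=\ep^{5\tau}$. All points considered below lie within bounded horizontal distance of $x_0$.

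Let $R\in[\ep^B,1]$, $\rho=R/M$ and $p=(x,u(x))$. We call $z\in\R^{n+1}$ \emph{admissible} at $x$ if $|z-e_0|\le\ep^\tau$ and $p+\rho z\in\cC$. For such $z$ set
\begin{equation}\label{eq:J}
J_R(x,z)=\frac{1+F^\circ(z)^2}2-\frac{U(p+\rho z)-U(p)}R\ \ge\ \frac{(1-F^\circ(z))^2}2 .
\end{equation}
The inequality holds because $F(DU)\le M$ and $\cC$ is convex. We call the pair $(x,z)$ \emph{$R$-calibrated} if $z$ is admissible and $J_R(x,z)\le\delta$. Define the unit vector $\nu_z$ by $DF(\nu_z)=z/F^\circ(z)$, and put $G_z=g+|\nu-\nu_z|^2$. For a calibrated pair, \eqref{eq:J} gives
\begin{equation}\label{eq:nuz}
|\nu_z-\nu_0|\le C\ep^\tau,\qquad\text{and}\qquad|\nu_z-\nu_0|\ge c\ep^\tau\ \text{ if }|z-e_0|=\ep^\tau .
\end{equation}
Let $\Lambda=2+2\max|DF|$.

\begin{lemma}\label{lem:Q}
If $(x,z)$ is $R$-calibrated, there is a set $Q_x\subset\Om_{\Lambda\rho}(x)$ with $|Q_x|\ge c\delta^nV(x,\rho)$ on which $G_z\le C\delta$.
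\end{lemma}

\begin{proof}
Let $p'=p+\rho z$, so that $U(p')-U(p)\ge R(F^\circ(z)-\delta)$. Since $|DU|\le M$, every $a\in\cC_{\delta\rho}(p)$ satisfies
\[
\int_0^1\Big(F^\circ(z)-\frac{z\cdot DU}M\Big)\big(a+s(p'-a)\big)\rd s\le3\delta .
\]
By \eqref{eq:ell}, the integrand is at least $c\min\{G_z,1\}$. Hence for some $s\le\frac12$ we have $G_z(a+s(p'-a))\le C\delta$ for at least half of the points $a$. Let $Q_x$ be the horizontal projection of the set of these points $a+s(p'-a)$.
\end{proof}

The lift of $Q_x$ fills a substantial part of a vertical tube. The next lemma estimates the capacity of such tubes, and it is the source of the exponent $n-3$.

\begin{lemma}\label{lem:cover}
Let $R'\in\{R,\ep^\tau R\}$ with $R'\ge\ep^B$, let $\rho'=R'/M$, and let $4\rho'\le s\le4R$. Let $\cT\subset\cB_{40R}$. For each $x\in\cT$ let an $R'$-calibrated pair $(x,z)$ be given, with associated set $Q_x$. Let $\mathcal N$ be the set of points of $\Sg$ at distance less than $8R$ from the lift of $\bigcup Q_x$. Suppose that $\phi:\mathcal N\to[0,1]$ is locally Lipschitz, that
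\[
\int_{\mathcal N}\big(\phi+R^2|\na\phi|^2\big)\lesssim\ep\,\mu(\cB_R),
\]
and that $\phi=1$ on $\{G_z\le\ep^{3\tau}\}\cap\cB_s(a)$ for all $x\in\cT$ and $a\in Q_x$. Then $\cT$ is covered by finitely many balls $B_{r_i}(x_i)\subset\R^n$, with $x_i\in\cT$ and $s\le r_i\le CR$, such that
\begin{equation}\label{eq:content}
\sum_i\frac{V(x_i,r_i)}{r_i^3}\lesssim\ep\,\frac{\mu(\cB_R)}{R^3}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in\cT$. On $Q_x$ we have $W\ge cM$, so $\mu(Q_x)\gtrsim MV(x,\rho')$. The graph over $\Om_{\Lambda\rho'}(x)$ is a union of at most $CM$ sets of diameter less than $\rho'$. So at least half of $Q_x$, in $\mu$-measure, consists of points $a$ with $\mu(Q_x\cap\cB_{\rho'}(a))\gtrsim V(x,\rho')$. As $\rho'/s$ is bounded below by a fixed power of $\ep$, Lemma \ref{lem:spread}(ii) with $\Psi=\nu-\nu_z$ shows that $\{\phi=1\}$ is thick in $\cB_s(a)$ for these $a$.

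Fix such an $a$. Let $t_j$ be the least $t\ge0$ for which $\{\phi>t\}$ is thin in $\cB_{2^js}(a)$. Then $t_0=1$, and $t_j\le\frac12$ when $4R<2^js\le8R$, by Chebyshev's inequality. (Here we may assume that $\tau$ is small in terms of $n$, as it will be in the application.) By \eqref{eq:poinc},
\[
t_{j-1}\le t_j+C2^js\fint_{\cB_{2^js}(a)}|\na\phi| .
\]
There are $O(\log(1/\ep))$ indices $j$. Hence one of the radii $r=2^js\le8R$ satisfies $\int_{\cB_r(a)}|\na\phi|^2\gtrsim V(x,r)/r^2$.

A single radius $r=r(x)$ works for a set of points $a$ of measure $\gtrsim MV(x,\rho')$. The part of $Q_x$ in a horizontal layer of height $4r$ has measure at most $C(r/\rho')V(x,\rho')$. So we can choose $\gtrsim M\rho'/r\gtrsim R/r$ of these points with disjoint balls $\cB_r(a)$. Therefore the integral of $|\na\phi|^2$ over the part of $\mathcal N$ above $B_{Cr}(x)$ is $\gtrsim RV(x,r)/r^3$. Vitali's covering lemma for the balls $B_{Cr(x)}(x)$ gives \eqref{eq:content}.
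\end{proof}

\subsection{A sup-convolution}
From now on $\tau$ is small in terms of $n$. Fix $R\in[\ep^B,1]$. Let $v(x)\in[0,\infty]$ be the infimum of $J_R(x,z)$ over all admissible $z$. This function is lower semicontinuous, and the infimum is attained when it is finite.

\begin{lemma}\label{lem:L1}
Let $\mathcal O=\cB_{40R}\cap(\{v\le\delta\}\cup\{G\le\ep^\tau/4\})$. Then
\begin{gather}
M\int_{\mathcal O}\min\{v,\delta\}\rd x\lesssim\ep\,\mu(\cB_R),\label{eq:L1}\\
M\,\big|\{v\le\delta\}\cap\cB_{40R}\cap\Om_r(x)\big|\lesssim\frac Rr\,V(x,r)\qquad(x\in\overline\Om,\ \rho\le r\le CR).\label{eq:vol}
\end{gather}
\end{lemma}

\begin{proof}
Cover $\mathcal O$ by sets $A_j=\Om_\rho(x_j)$ with $\rho$-separated centres $x_j\in\mathcal O$. The sets $A_j^*=\Om_{2\Lambda\rho}(x_j)$ are convex, have bounded overlap, and lift into $\cB_{CR}$. Put
\[
I_j=\int_{A_j^*\cap\{G\le\ep^\tau\}}(G+R^2|\na G|^2)\rd\mu .
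\]
Then $\sum I_j\lesssim\ep\mu(\cB_R)$ by \eqref{eq:sheet}. Since $W\asymp M$ where $G\le\ep^\tau$, we also have
\[
M\int_{A_j^*\cap\{G\le\ep^\tau\}}(G+\rho^2|DG|^2)\rd x\le CI_j .
\]
Call $j$ \emph{occupied} if $|A_j^*\cap\{G\le\ep^\tau/2\}|\ge\delta^{n+1}|A_j^*|$. In that case $M|A_j|\lesssim\mu(A_j^*)$. By Lemma \ref{lem:Q} and \eqref{eq:nuz}, $j$ is occupied whenever $A_j$ meets $\{v\le\delta\}$. The part of $\cB_{CR}$ above $\Om_{Cr}(x)$ has area at most $CRV(x,r)/r$, so \eqref{eq:vol} follows.

If $j$ is not occupied, Poincar\'e's inequality on $A_j^*$ for $(\ep^\tau/2-G)_+$ gives $M|A_j\cap\mathcal O|\lesssim I_j$. If $j$ is occupied, Poincar\'e's inequality for $(\min\{G,\ep^\tau\}-\ep^\tau/2)_+$ gives $M|A_j^*\cap\{G\ge\ep^\tau\}|\lesssim I_j$, and hence
\[
M\int_{A_j^*}\min\{G,1\}\rd x\lesssim I_j .
\]
For $x\in A_j$ let $z=(\Phi_\rho(p)-p)/\rho$ and $m(x)=\fint_0^\rho\min\{G,1\}(\Phi_s(p))\rd s$. The vector $z$ is an average of values of $X$. So $F^\circ(z)\le1$ and $|z-e_0|^2\le Cm(x)$. If $m(x)\le\delta$, then $z$ is admissible and $J_R(x,z)\le\fint_0^\rho(1-w/M)(\Phi_s(p))\rd s\le m(x)$. Thus $\min\{v,\delta\}\le m$. The projected flow preserves volume, so $\int_{A_j}m\rd x\le\int_{A_j^*}\min\{G,1\}\rd x$. Summing over $j$ proves \eqref{eq:L1}.
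\end{proof}

\begin{lemma}\label{lem:H1}
There is a Lipschitz function $\eta:\overline\Om\to[0,1]$ such that $\min\{v,\delta\}$ is locally Lipschitz near $\cB_{40R}\cap\operatorname{spt}\eta$, and
\[
\int_{\cB_{20R}}\big(1-\eta+R^2|\na\eta|^2\big)+R^2\int_{\cB_{20R}\cap\{v<\delta/4\}}\eta^2|\na v|^2\lesssim\ep\,\mu(\cB_R).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: removing the set where the constraint is active.}
Let $\cT$ be the set of $x\in\cB_{40R}$ that have an $R$-calibrated pair with $|z-e_0|=\ep^\tau$. By \eqref{eq:nuz}, for such $z$ we have $c\ep^{2\tau}\le G\le C\ep^{2\tau}$ on $\{G_z\le\ep^{3\tau}\}$. Let $\phi$ be a piecewise linear function of $G$ that equals $1$ on this range and vanishes outside $[c\ep^{2\tau}/2,\ep^\tau]$. By \eqref{eq:sheet}, Lemma \ref{lem:cover} applies with $R'=R$ and $s=4\rho$. With the resulting balls, put
\[
\eta=\min_i\min\{1,\operatorname{dist}(\cdot,B_{r_i}(x_i))/r_i\}
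\]
(and $\eta=1$ if $\cT=\emptyset$). The estimate for $1-\eta+R^2|\na\eta|^2$ follows from \eqref{eq:content} and the upper area bound. Likewise, \eqref{eq:content} and \eqref{eq:vol} give
\begin{equation}\label{eq:eta}
MR^2\int_{\{v\le\delta\}\cap\cB_{40R}}|D\eta|^2\rd x\lesssim\ep\,\mu(\cB_R).
\end{equation}

\emph{Step 2: a subsolution.} For $p\in\cC$ consider
\[
\widetilde U(p)=U(p)+R\big(\tfrac12-v\big)=\max_{p'}\Big[U(p')-\frac R2F^\circ\Big(\frac{p'-p}\rho\Big)^2\Big],
\]
where $p'=p+\rho z$ with $z$ admissible. Suppose that $x\in\cB_{40R}\setminus\cT$ and $v(x)\le\delta$. By compactness, at all nearby points the optimal $z$ stay in a compact subset of $\{|z-e_0|<\ep^\tau\}$. So locally $\widetilde U$ is the maximum of a fixed compact family of $C^2$ functions of $p$, and it is Lipschitz and semiconvex. In particular $\mathcal A=\{v<\delta\}\cap\cB_{40R}\setminus\cT$ is relatively open in $\overline\Om$.

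Let $p\in\mathcal A\times\R$, and let $p'=p+\rho z$ be optimal. Put $\xi=MF^\circ(z)DF^\circ(z)$ and $Z=DF(\xi)=z/F^\circ(z)$. Optimality gives $DU(p')=\xi+\lambda N(p')$, where $\lambda\ge0$, and $\lambda=0$ unless $p'\in\p\cC$. In the latter case, the boundary condition and convexity give
\[
(X(p')-Z)\cdot(DU(p')-\xi)=-\lambda Z\cdot N(p')\le0 .
\]
By \eqref{eq:mono}, $\xi$ and $DU(p')$ are then positively proportional. Both have last component $1$. Hence $\xi=DU(p')$ in every case.

At an interior point $p$ where $\widetilde U$ is twice differentiable, we have $D\widetilde U(p)=\xi$. Moreover $\widetilde U(p+h)-\widetilde U(p)\ge U(p'+h)-U(p')$ for small $h$ with $p'+h\in\cC$. This covers at least an open half-space of directions, so $D^2\widetilde U(p)\ge D^2U(p')$. Therefore $\tr(D^2F(D\widetilde U)D^2\widetilde U)\ge0$ almost everywhere. By semiconvexity, the same expression for the mollifications of $\widetilde U$ is locally bounded below. Fatou's lemma now shows that $Z=DF(D\widetilde U)$ satisfies $\Div Z\ge0$ in the interior, as a distribution.

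If $\bar p$ is the point of $\p\cC$ nearest to $p$, convexity gives $Z(p)\cdot N(\bar p)\le C|p-\bar p|/\rho$. So we may multiply a nonnegative test function by $\min\{1,k\operatorname{dist}(\cdot,\p\cC)\}$ and let $k\to\infty$. As $Z$ and $X$ do not depend on $t$, we obtain
\begin{equation}\label{eq:sub}
\int_{\mathcal A}(Z-X)\cdot D\zeta\rd x\le0\qquad\text{for Lipschitz }\zeta\ge0\text{ with compact support in }\mathcal A .
\end{equation}
Since $R\,Dv=DU-D\widetilde U$ and $|D\widetilde U|\asymp M$, \eqref{eq:ell} and \eqref{eq:mono} give, almost everywhere in $\mathcal A$,
\[
-(Z-X)\cdot Dv\ge\frac c\rho|Z-X|^2,\qquad|\na v|\le\frac C\rho|Z-X|,\qquad|(Z-X)\cdot DU|\le CM|Z-X|^2 .
\]

\emph{Step 3: the energy estimate.}
Let $\chi$ be the restriction to $\Sg$ of a cut-off function on $\R^{n+1}$ with gradient at most $1/R$, equal to $1$ on $\cB_{20R}$ and supported in $\cB_{40R}$. Regarded as a function of $x$, it satisfies
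\[
|(Z-X)\cdot D\chi|\le|Z-X|/R+C|Z-X|^2/\rho .
\]
Let $\theta(v)=(v+\ep)^{-\tau}(1-2v/\delta)_+^2$. Where $\theta>0$ we have $\theta\le\delta|\theta'|$ and $\theta^2/|\theta'|\lesssim v+\ep$. Also $|\theta'|\ge1$ on $[0,\delta/4]$. Fix $k=k(\tau,B)\ge2$ with $M^2\delta^{(k-1)/2}\le\ep$, and use $\zeta=\theta(v)\eta^2\chi^k$ in \eqref{eq:sub}.

The term $C\theta\eta^2\chi^{k-1}|Z-X|^2/\rho$ is absorbed where $\chi\ge\sqrt\delta$. Elsewhere it is $\lesssim\ep\rho/R^2$. Applying Young's inequality to the other terms, we find
\[
\rho^{-2}\int|\theta'||Z-X|^2\eta^2\chi^k\rd x\lesssim\int_{\{v\le\delta\}\cap\cB_{40R}}\Big(|D\eta|^2+\frac{v+\ep}{R^2}\Big)\rd x .
\]
Multiply by $MR^2$, and use $\rd\mu\le M\rd x$, \eqref{eq:eta}, \eqref{eq:L1} and \eqref{eq:vol}.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\beta>0$ with $(n-3)\beta<1$, let $B\ge\beta+1$, and let $\tau$ be small in terms of $n$ and $\beta$. If \eqref{eq:M} holds with $\ep$ sufficiently small, there is a $1$-calibrated pair $(x,z)$ with
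\[
|x-x_0|\le C\big(\ep^\beta+\ep^\tau/M\big),\qquad|u(x)-u(x_0)|\le C\big(\ep^\beta+\ep^\tau\big).
\]
\end{proposition}

\begin{proof}
We use the scales $R=\ep^{j\tau}$, starting from one in $[\ep^{\beta+1},\ep^\beta]$ and ending with $R=1$. At the first scale, $\{G\le\ep^\tau/4\}$ is thick in $\cB_R$. By \eqref{eq:L1}, it contains a point with $v<\delta$.

Suppose now that $R'=\ep^\tau R$ and that $(x',z')$ is $R'$-calibrated with $x'\in\cB_{R'}$. Put $s=4R'/M+\ep^\beta R$. We claim that some point of $\Sg$ within distance $s$ of the lift of $Q_{x'}$ has $v\le\delta$, where $v$ refers to the scale $R$.

Assume not. Let $\chi_0$ be piecewise linear, equal to $1$ on $[0,\ep^\tau/8]$ and to $0$ on $[\ep^\tau/4,\infty)$. Set
\[
\phi=\chi_0(G)\big(1-\eta\,(1-4v/\delta)_+\big).
\]
By \eqref{eq:sheet}, \eqref{eq:L1} and Lemma \ref{lem:H1}, $\int_{\cB_{20R}}(\phi+R^2|\na\phi|^2)\lesssim\ep\mu(\cB_R)$. By \eqref{eq:nuz}, $\phi=1$ at all points within distance $s$ of $Q_{x'}$ where $G_{z'}\le\ep^{3\tau}$. So Lemma \ref{lem:cover} applies to $\cT=\{x'\}$. Together with \eqref{eq:area}, it gives $(r/R)^{n-3}\lesssim\ep$ for some $r\in[\ep^\beta R,CR]$. Hence $\min\{1,\ep^{(n-3)\beta}\}\le\ep^{1-C(n)\tau}$. This is false for small $\tau$, which proves the claim.

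We obtain an $R$-calibrated pair $(x,z)$ with $|x-x'|\le CR'/M+\ep^\beta R$. The lifts of $x$ and $x'$ are at distance at most $CR'+\ep^\beta R$. In particular $x\in\cB_R$, so the induction continues. Summing the displacements gives the assertion.
\end{proof}

\section{Proof of the main results}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
We estimate $w$ at $x_0$. Assume $u(x_0)=0$, and centre all balls at $(x_0,0)$. Put $\ell=\log w$, $K=2+r^{-1}\sup_{\Om_r(x_0)}u$ and $R=2Kr$. By Proposition \ref{prop:mv} for $H=w$, the set $\{\ell>\ell(x_0)-C_1\}$ is thick in $\cB_{r/2}$. Let $C_2$ be large, and let
\begin{equation}\label{eq:k}
C_2\log K\le k\le\ell(x_0)-C_1-1,\qquad\phi=\min\{(\ell-k)_+,1\}.
\end{equation}
As in \cite{BDM,Tr}, test \eqref{eq:main} with $\phi\eta\min\{(1+u/r)_+,2\}$, where $\eta$ cuts off between $B_{r/2}(x_0)$ and $B_r(x_0)$. The support of this function lifts into $\cB_R$. Where $\phi>0$ we have $Df(Du)\cdot Du\ge w-C\ge w/2$ and $\rd x\le Ce^{-k}\rd\mu$. Also $|D\phi|\rd x\le|\na\phi|\rd\mu$. Hence
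\[
cK^{-n}\mu(\cB_R)\le\mu(\{\phi=1\}\cap\cB_{r/2})\le Cr\int_{\cB_R}|\na\phi|+Ce^{-k}\mu(\cB_R).
\]
The last term is absorbed. By \eqref{eq:stab}, $R^2\int_{\cB_R}|\na\ell|^2\le C\mu(\cB_R)$. So Cauchy--Schwarz gives
\[
\mu(\{k<\ell<k+1\}\cap\cB_R)\ge cK^{-2n}\mu(\cB_R).
\]
The function $H=e^{-|\ell-k|/4}$ satisfies \eqref{eq:cacc} for $\alpha\in[0,1]$, as one sees by inserting $H^\alpha\zeta$ in the second inequality of \eqref{eq:stab}. Since $\fint_{\cB_R}H^2\ge cK^{-2n}$, Proposition \ref{prop:mv} shows that $\{|\ell-k|\le C\log K\}$ is thick in $\cB_{4R}$.

This holds for every $k$ in \eqref{eq:k}, but there are at most $1/\delta_0$ disjoint thick sets. Therefore $\ell(x_0)\le C\log K$. The estimate with $u(x)-u$ follows from \eqref{eq:sym}. Note that we used \eqref{eq:main} only in $\Om_{CKr}(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
We may assume that $0\in\Om$, $u(0)=0$ and $\gamma>0$. In Steps 1 and 2, constants may depend on $C_0$ and $\gamma$. Let $\mathsf M(r)=\max\{w(x):x\in\overline\Om,\ |x|\le r\}$.

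\emph{Step 1: choice of scales.}
Let $R$ be large. By Theorem \ref{thm:grad} and \eqref{eq:growth}, $w\le(\log R)^C$ at all points with $|x|\le R$ and $u(x)\le R$. Integrating along rays from $0$ shows that $u<R$ on $\Om_{2\sqrt R}(0)$. Hence $\mathsf M(r)\le(\log r)^C$ for large $r$.

Choose $\gamma<\beta'<\beta$ with $(n-3)\beta<1$. For large $j$ let $\ep=j^{-\gamma/\beta'}$. Below, $o(1)$ refers to $j\to\infty$. Fix $B\ge\beta+1$, independent of $j$, with $\mathsf M(\exp(2j))\le\ep^{-B}$. The interval $[\exp j,\exp(2j)]$ contains at least $cj/\log j$ consecutive intervals $[r,\ep^{-B-3}r]$, and $\log\mathsf M$ increases on it by at most $C\log j$. Since $(\log j)^2/j=o(\ep)$, for one of them
\[
\mathsf M(r)\ge(1-\ep)M,\qquad M:=\mathsf M(\ep^{-B-3}r).
\]
Put $R=\ep^{-B-1}r$ and $\rho=R/M\ge r/\ep$. Choose $x_0$ with $|x_0|\le r$ and $w(x_0)=\mathsf M(r)$. Then $|x_0|\le\ep\rho$ and $|u(x_0)|\le\ep R$. After rescaling by $1/R$, condition \eqref{eq:M} holds.

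\emph{Step 2: a long calibrated line.}
Apply Proposition \ref{prop:key} and scale back. We obtain $x$ and $z$ such that $p^+=(x,0)+\rho z$ lies in $\cC$ and
\[
|x|\le C\ep^\beta R+o(\rho),\qquad F^\circ(z)=1+o(1),\qquad U(p^+)=(1+o(1))R .
\]
The horizontal part $x^+$ of $p^+$ satisfies $|x^+|\le C(\ep^\beta R+\rho)$ and $u(x^+)\le C\rho-R/2$. Since $\log R\le2j$ and $j^\gamma=\ep^{-\beta'}$, \eqref{eq:growth} gives
\[
R\le C\ep^{-\beta'}(\ep^\beta R+\rho).
\]
As $\beta'<\beta$, it follows that $R\le C\ep^{-\beta'}\rho$, and then that $|x|=o(\rho)$. So $F^\circ(p^+)=(1+o(1))\rho$.

Now apply Proposition \ref{prop:key} to the reflected solution \eqref{eq:sym}, and use $\ep^\beta R=o(\rho)$ once more. Altogether we get points $p^\pm\in\cC$ with
\[
F^\circ(\pm p^\pm)=(1+o(1))\rho,\qquad U(p^\pm)=\pm(1+o(1))M\rho .
\]
We have $U(p^+)-U(p^-)\le MF^\circ(p^+-p^-)$. By strict convexity, $p^\pm/\rho\to\pm e$ along a subsequence, where $F^\circ(e)=1$. Since $\rho\to\infty$ and $\cC$ is closed and convex, $e\in L$.

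\emph{Step 3: flatness.}
Let $\xi=DF^\circ(e)$, and fix a small $\theta>0$. For $a\in\cC_{\theta\rho}(0)$,
\[
U(p^+)-MF^\circ(p^+-a)\le U(a)\le U(p^-)+MF^\circ(a-p^-).
\]
By Taylor's formula, $|U(a)/M-\xi\cdot a|\le C\theta^2\rho$ for large $j$. Let $\eta$ cut off between $\cC_{\theta\rho/2}(0)$ and $\cC_{\theta\rho}(0)$. Since $\xi\cdot e=1$ and $e$ is tangent to $\p\cC$,
\[
c\int_\cC|X-e|^2\eta\le\int_\cC\Big(1-\frac{e\cdot DU}M\Big)\eta=\int_\cC\Big(\frac UM-\xi\cdot a\Big)e\cdot D\eta\le C\theta\,|\cC_{\theta\rho}(0)| .
\]
Here we used $1-(w/M)\psi_e\ge\min\{1,1-\psi_e\}$. Next let $\eta'$ cut off between $\cC_{\theta\rho/4}(0)$ and $\cC_{\theta\rho/2}(0)$. The field $X-e$ is divergence free and tangent to $\p\cC$, so
\[
\int_\Sg\big(F(\nu)-e\cdot\nu\big)\eta'\rd\mu=\int_{\{U<0\}}(X-e)\cdot D\eta'\le C\sqrt\theta\,V(0,\theta\rho).
\]
Thus $\fint_{\cB_{\theta\rho/4}(0)}(1-\psi_e)\le C\sqrt\theta$. Given $k\in(0,\frac12)$, choose $\theta$ so small that Lemma \ref{lem:eps} applies, and let $j\to\infty$. This gives $\psi_e\ge1-k$ on all of $\Sg$. Since $k$ is arbitrary, $X\equiv e$, and $u$ is affine.
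\end{proof}

For Theorem \ref{thm:half} let $F$ be smooth and $\mathbb H=\R^n_+\times\R$. A \emph{minimizer} is a set $E\subset\mathbb H$ that locally minimizes $\int_{\mathbb H\cap\p^*E}F(\nu_E)\rd\cH^n$, with no constraint on $\p\mathbb H$. The subgraph of a solution is a minimizer, since it is calibrated by $X$. We use two results of De Philippis--Maggi \cite[Lemma 2.8, Theorem 2.9, Lemma 2.13]{DPM}.
\begin{enumerate}
\item[(M1)] Minimizers satisfy uniform density estimates and are compact in $L^1_{\rm loc}$. Along a convergent sequence, the measures $\cH^n|_{\mathbb H\cap\p^*E}$ and their supports converge. By Reshetnyak's theorem, the oriented varifolds converge as well.
\item[(M2)] Suppose that a minimizer lies on one side of a hyperplane and that its boundary touches the hyperplane at a point of $\mathbb H$. Then it has trace $1$ on the hyperplane near that point.
\end{enumerate}
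The next lemma is a free boundary version of the compactness argument of Yang \cite{Ya}. Rotating half-planes are used in a similar way in \cite{EW,ELZ}.

\begin{lemma}\label{lem:half}
Let $\Om=\R^n_+$ and $k\in(0,\frac12)$. There is $\ep_1=\ep_1(n,F,k)\in(0,\frac12)$ with the following property. If \eqref{eq:g} holds with $\ep\le\ep_1$ and $|p_0|\le\ep$, then $\psi_e\ge1-k$ on $\cB_1(p_0)$ for some $e\in L$ with $F^\circ(e)=1$.
\end{lemma}

\begin{proof}
Consider a sequence of such solutions with $\ep\to0$. Along a subsequence, the subgraphs converge to a minimizer $E$. We may also assume that the vectors from Proposition \ref{prop:sheet} converge to a vector, still called $\nu_0$, and that the measures $\chi_0(G)\mu$ converge to a measure $m$. Here $\tau$ is small and $\chi_0$ is as in the proof of Proposition \ref{prop:key}.

By Proposition \ref{prop:sheet}, $0\in\operatorname{spt}m$, and $\int|\na\chi_0(G)|\to0$ on bounded sets. Hence $\nu_0m=\lim\chi_0(G)\nu\mu$ is curl free in $\mathbb H$. This means that $m$ is invariant in $\mathbb H$ in the directions orthogonal to $\nu_0$. By (M1), $m\le\cH^n|_{\mathbb H\cap\p^*E}$ and $\nu_E=\nu_0$ $m$-almost everywhere. So $m$ is carried by a locally finite family of parallel hyperplanes, with constant density on each, and one of them passes through $0$. Thus $P=\mathbb H\cap\nu_0^\perp$ is a half-hyperplane, and $\nu_E=\nu_0$ almost everywhere on $P$.

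Let $\mathcal K$ be the class of all minimizers with this last property. It is compact by (M1). It is invariant under dilations and under translations along $\p P$. For $E'\in\mathcal K$, the set $E'_+=E'\cap\{\nu_0\cdot p>0\}$ has trace $0$ on $P$. The energies of $E'_+$ and $E'\setminus E'_+$ therefore add up to that of $E'$. By subadditivity, $E'_+$ is a minimizer.

Suppose that some $E'_+$ is nonempty. Let $\vartheta$ be the infimum, over all $E'\in\mathcal K$ and $p\in\mathbb H\cap\p E'_+$, of the angle about $\p P$ between $P$ and $p$. By invariance and (M1), it is attained for some $E'$. By (M2) and connectedness, $E'_+$ has trace $1$ on the whole half-hyperplane at angle $\vartheta$. Call its outer normal there $\nu_1$. In particular $0<\vartheta<\pi$. The sector between this half-hyperplane and $P$ is disjoint from $E'$ and bordered by $E'$ on both sides. Since $F(\nu_0+\nu_1)<F(\nu_0)+F(\nu_1)$, adding a long triangular prism along $\p P$ lowers the energy of $E'$. This is a contradiction.

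So $E_+$ is empty. The same argument applies to the complement of $E$, with the integrand $F(-\,\cdot)$. It follows that $E=\mathbb H\cap\{\nu_0\cdot p<0\}$. Stationarity of $E$ means that $e=DF(\nu_0)$ is tangent to $\p\mathbb H$, so $e\in L$. By (M1), $\fint_{\cB_2(p_0)}(1-\psi_e)\to0$. Now apply Lemma \ref{lem:eps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Assume $u(0)=0$. By Theorem \ref{thm:grad}, $\sup_{\cB_R(0)}w=O(R^{C_3\alpha})$ with $C_3=C_3(n,F)$. Let $\ep=\ep_1(n,F,\frac14)$, and choose $\alpha>0$ with $(2\ep^{-2})^{C_3\alpha}<1+\ep$. Then there are $r_j\to\infty$ such that
\[
M_j:=\sup_{\cB_{2r_j/\ep^2}(0)}w\le(1+\ep)\sup_{\cB_{r_j}(0)}w .
\]
Rescale by $\ep/r_j$, and apply Lemma \ref{lem:half} to $g=\log(M_j/w)$ at a maximum point of $w$ on $\overline{\cB_{r_j}(0)}$. Letting $j\to\infty$, we find $e\in L$ with $\psi_e\ge\frac34$ on $\Sg$.

Now let $g=\log(\psi_e/\inf_\Sg\psi_e)$. By \eqref{eq:logpsi}, for every $\ep>0$ this function satisfies \eqref{eq:g} at a suitable point, on all scales. Apply Lemma \ref{lem:half} at arbitrarily large scales. For every $k$ we obtain $e'$ with $F^\circ(e')=1$ and $\psi_{e'}\ge1-k$ on $\Sg$. Hence $\nu$ is constant.
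\end{proof}

\section{An example with critical growth}\label{sec:6}

In this section $F(\xi)=|\xi|$ and $d=n-1\ge3$. Write $x=(x_1,y)$ and $y=(y',y_d)\in\R^d$, and put $r=|y|$ and $\varrho=(r^2+t^2)^{1/2}$. On a graph, $t=u(x)$. Let $\kappa=\kappa(n)>0$ be small. Let $\varphi(x_1,y')$ be the convolution of $\max\{4,\kappa|x_1|,|y'|\}$ with a radial mollifier supported in the unit ball, and put
\[
\Om=\{y_d>\varphi(x_1,y')\}.
\]
This domain is smooth, convex and even in $x_1$. It contains no line, and it lies in its recession cone $\{y_d\ge\max(\kappa|x_1|,|y'|)\}$. Its closure contains $(0,\bar y)$, where $\bar y=(0,4)$. Writing $N=(N_1,N_y)$, we have
\begin{equation}\label{eq:dom}
r\ge\max\{4,\kappa|x_1|\}\text{ on }\overline\Om,\qquad0\le x_1N_1\le-y\cdot N_y,\qquad N_1=0\text{ if }r>3\kappa|x_1| .
\end{equation}
For the last property, note that $\p_1\varphi\ne0$ forces $\kappa|x_1|\ge3$, $|y'|\le\kappa|x_1|+2$ and $\varphi\le\kappa|x_1|+3$.

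\subsection{Barriers}
For $h=h(y,t)$ put $\cM h=\Delta h-D^2h(Dh,Dh)/(1+|Dh|^2)$. Suppose that $\p_Nu=0$. Then $x_1-h(y,u(x))$ has no local maximum at a point of $\overline\Om$ where
\begin{equation}\label{eq:touch}
\cM h<0,\qquad h_t\Div(Du/W)\le0,\qquad\text{and}\quad D_yh\cdot N_y\ge N_1\text{ if the point is on }\p\Om .
\end{equation}
Indeed, at such a maximum the gradient would vanish, and the Laplacian along the graph would be positive. If $h=h(r,t)$ and $x_1>0$, then by \eqref{eq:dom} the last condition in \eqref{eq:touch} holds provided that
\begin{equation}\label{eq:radial}
h_r\le0,\qquad\text{and}\quad h_r\le-3\kappa\ \text{ if }r\le3\kappa x_1 .
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $\sigma:[\varrho_0,\infty)\to(0,\kappa]$ solve $\varrho\sigma'=-\sigma^{d-1}$; that is, $\sigma^{2-d}-(d-2)\log\varrho$ is constant. Let $O\subset\overline\Om\cap\{x_1>0\}$ be bounded and relatively open. Suppose that $u\ge0$, $\varrho\ge\varrho_0$ and $\Div(Du/W)\le0$ on $\overline O$, and that $\p_Nu=0$ on $O\cap\p\Om$. If $x_1\le\sigma(\varrho)u$ on the relative boundary of $O$ in $\overline\Om$, then $x_1\le2\sigma(\varrho)u$ in $O$.
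\end{lemma}

\begin{proof}
Put $\omega=\varrho/r$, $\lambda=\kappa^{d-1/2}$, $\Theta=t\sigma^{d-1}/\varrho^2$ and
\[
h=t\sigma+\lambda t\sigma^{d-1}\big(\omega^{d-2}+\omega^{d-5/2}\big).
\]
In this proof $c$ and $C$ do not depend on $\kappa$. We compute at points where $0<\kappa t\sigma\le r$. There $\kappa\sigma\omega\le2$. Hence $\lambda(\sigma\omega)^{d-2}\le C\kappa^{3/2}$ and $\lambda(\sigma\omega)^{d-1}\le C\kappa^{1/2}$, so that $h\le2t\sigma$ and $0<h_t\le2\sigma$. We have
\[
\Delta(t\sigma)=-\Theta\big(n-(d-1)\sigma^{d-2}\big),\qquad\Delta(t\sigma^{d-1}\omega^a)=\Theta\,\omega^a\big(a(a+2-d)\omega^2+O(1)\big).
\]
For small $\kappa$ these give $\Delta h\le-\Theta(2+\frac18\lambda\omega^{d-1/2})$. With $\Theta'=\Theta(1+\lambda\omega^{d-1})$, differentiation also gives
\[
-C\kappa^{1/2}t/\varrho\le h_r\le0,\qquad h_{rr}\ge-C\Theta',\qquad|h_{tt}|\le C\Theta',\qquad|h_{rt}|\le C\Theta'\varrho/t .
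\]
Thus $D^2h(Dh,Dh)\ge-C\kappa\Theta'$, and $\cM h<0$. If $r\le3\kappa h$, then $\sigma\omega\ge1/(6\kappa)$ and $t\ge\varrho/2$. In that case $-h_r\ge c\lambda(\sigma\omega)^{d-1}\ge c\kappa^{1/2}\ge3\kappa$.

The inequality $x_1<h(y,u+s)$ holds on $\overline O$ for large $s$. It holds on the relative boundary for all $s>0$, because $t\sigma$ increases with $t$. At a first contact point with $s>0$ we would have $\kappa t\sigma\le\kappa x_1\le r$. This is excluded by \eqref{eq:touch} and \eqref{eq:radial}. So $x_1\le h(y,u)$ in $O$. Where $\kappa u\sigma\le r$, this gives the assertion. Elsewhere $x_1\le r/\kappa<\sigma u$.
\end{proof}

Now fix $\kappa$. Suppose that $u$ solves \eqref{eq:main} in $\{r\le k\}$, is odd in $x_1$, and is nonnegative for $x_1\ge0$. Put $\Sg^+=\Sg\cap\{x_1\ge0\}$ and
\[
S(R)=R^{-1}\max\{x_1:\ (x,t)\in\Sg^+,\ \varrho\le R\},\qquad4\le R\le k .
\]

\begin{lemma}\label{lem:S}
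There are $\sigma_1\in(0,\kappa)$ and $c,C>0$, depending only on $n$, such that the following hold.

{\rm(i)} If $2R\le k$ and $S(2R)\le\sigma_1$, then $x_1\le CS(2R)\,t$ on $\Sg^+\cap\{\varrho=R\}$.

{\rm(ii)} If $400R\le k$ and $S(R')\le2S(R)\le2\sigma_1$ for all $R'\in[R,400R]$, then $|u(x)|\le C|x|/S(R)$ for $|x|\le cS(R)R$.
\end{lemma}

\begin{proof}
(i) Let the given point have coordinates $y_0,t_0$. We may assume that $t_0<R/4$ and $S(2R)>0$. On $\Sg^+\cap\{|y-y_0|\le R/4,\ t\le R/4\}$ compare $x_1$ with
\[
h=32S(2R)\big(|y-y_0|^2+2nt(R-t)\big)/R .
\]
For small $\sigma_1$ we have $\cM h<0$. In this region $N_1=0$, and $(y-y_0)\cdot N_y\ge0$ by convexity. Also $x_1\le h$ on its relative boundary. So $x_1\le h$ by \eqref{eq:touch}, which gives (i).

(ii) Write $S=S(R)$; we may assume $S>0$. We first find a point of $\Sg^+$ with
\begin{equation}\label{eq:off}
\varrho\le3R,\qquad r\ge R/10,\qquad x_1\ge SR/4 .
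\end{equation}
Let $p_*=(SR,y_*,t_*)$ realize $S(R)$. We may assume $|y_*|<R/10$. On $\Sg^+\cap\{r\le R/10,\ t\le2R\}$ we have $x_1\le6SR$. With $b=18\kappa SR$, consider there
\[
h=\frac{SR}3+\frac{6S}R\big((t-t_*)^2-r^2\big)+20\kappa b\Big(1+\frac rb\Big)^{-1/2}.
\]
Since $d\ge3$, we have $\Delta h\le-c(n)|D^2h|<0$. Also $|Dh|\le C(n)(\kappa+S)$, where these two constants do not depend on $\kappa$. So $\cM h<0$, and \eqref{eq:radial} holds. Furthermore $h>SR/4$ in the region, $h>6SR$ for $t=2R$, and $h<SR$ at $p_*$. By \eqref{eq:touch}, the positive maximum of $x_1-h$ is attained where $r=R/10$. This gives \eqref{eq:off}.

Keep $y$ fixed at this point and increase $x_1$ up to $R$. By \eqref{eq:dom} we stay in $\overline\Om$. At $x_1=R$ we have $u>200R$, because $S(203R)\le2\sigma_1$. So there is $p_1\in\Sg$ with $t=200R$, $R/10\le r\le3R$ and $x_1\ge SR/4$.

On $\cB_{160R}(p_1)$ we have $0<x_1\le800SR$. The function $x_1$ is a supersolution there, since $\cE(x_1,\zeta)=\int_{\p\Sg}N_1\zeta\rd\cH^{n-1}$. It is a solution on $\cB_{R/20}(p_1)$, where $N_1=0$. Moser's local bound, which follows from \eqref{eq:sob}, shows that $\{x_1\ge cSR\}$ occupies a fixed fraction of $\cB_{R/20}(p_1)$.

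By \eqref{eq:cacc}, $R\fint_{\cB_{80R}(p_1)}|\na\log x_1|\le C$. Moreover $\cB_{80R}(p_1)$ lies in a slab that occupies a fraction at most $C\sigma_1$ of $\cC_{80R}(p_1)$. Apply Lemma \ref{lem:layer}(ii) to two slowly varying functions of $\log x_1$, equal to $1$ on $\{x_1\ge cSR\}$ and on $\{x_1\le c'SR\}$ respectively. If $c'$ and $\sigma_1$ are small, the latter set is thin in $\cB_{40R}(p_1)$. Proposition \ref{prop:mv} for $H=1/x_1$ now gives $x_1\ge c_1SR$ on $\cB_{10R}(p_1)$, with $c_1=c_1(n)\in(0,1)$.

It follows that $u$ does not take the value $200R$ on the convex set $O=\{x\in\overline\Om:0\le x_1<c_1SR,\ |y-\bar y|\le R\}$. Hence $u\le200R$ on $O$. Let
\[
\bar u=\phi(x_1)+\frac{200}R|y-\bar y|^2,\qquad\phi(x_1)=\frac RA\log\Big(1+\frac{e^{200A}x_1}{c_1SR}\Big).
\]
Then $\phi''=-A(\phi')^2/R$ and $\phi'\ge1/(2Ac_1S)$ on $O$. Choose first $A=A(n)$ large and then $\sigma_1$ small. Then $\bar u$ is a strict supersolution of the minimal surface equation. By convexity, $\p_N\bar u\ge(\phi'-400x_1/R)N_1\ge0$. Also $u\le\bar u$ on the relative boundary of $O$. Therefore $0\le u\le\bar u\le C|x|/S$ in $O$. Since $u$ is odd, (ii) follows.
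\end{proof}

\subsection{The construction}
We use the classical theory of the problem $\Div(Du/W)=H(x,u)$, $\p_Nu=0$, on a smooth bounded domain and with smooth $H$; see \cite{Ge,SS,MX}. It has a smooth solution if $\inf H_u>0$. If $H_u\ge0$, the gradient of a solution is bounded in terms of the domain, $\sup|u|$, and the $C^1$ norm of $H$ on the range of $u$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
\emph{Step 1: approximate solutions.}
Let $\Lambda_0\ge16/\sigma_1$ be a large constant depending only on $n$. For large $k$ let $\Lambda_1=2k/\sigma_1$. Let $\Om^k$ be a smooth bounded convex domain, even in $x_1$, that agrees with $\Om$ in $\{r\le3k\}$. Let $a(r)\ge0$ be smooth, equal to $0$ for $r\le k$ and to a large constant $K$ for $r\ge3k/2$. For $\Lambda\in[\Lambda_0,\Lambda_1]$ consider
\[
\Div(Du/W)=a\,(u-\Lambda x_1)\ \text{ in }\Om^k,\qquad\p_Nu=0\ \text{ on }\p\Om^k .
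\]
A smooth solution is obtained by replacing $a$ with $a+1/j$ and letting $j\to\infty$, since $|u|\le\Lambda\sup|x_1|$. By the maximum principle, the solution is unique, is odd in $x_1$, and depends continuously on $\Lambda$ in $C^0$. It satisfies $0\le u\le\Lambda x_1$ for $x_1\ge0$, so it is a supersolution there.

If $K$ is large, then $u\ge\Lambda x_1-2$ on $\{r=2k\}$. To see this, let $x^*\in\Om$ have $r=2k$. Minimize $u+A|x-x^*|^2$, with $A=A(k)$ so large that a minimum point $x'$ lies within $1/\Lambda_1$ of $x^*$. By convexity and the boundary condition, $x'$ is interior. So $K(u(x')-\Lambda x_1')\ge-2nA$. Since $u(x^*)\ge u(x')$, it suffices to take $K=2nA$.

Apply Lemma \ref{lem:barrier} to $u+k$ on $\{x_1>0,\ r<2k\}$. On this graph $k\le\varrho\le C\Lambda k$. Choose $\sigma$ with $\sigma(C\Lambda k)=1/\Lambda$. Then $\sigma\le2/\Lambda\le\kappa$ on $[k,\infty)$ if $\Lambda_0$ is large. We obtain $x_1\le4(u+k)/\Lambda$, and hence
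\begin{equation}\label{eq:outer}
S(R)\le\frac{8k}{\Lambda R}\qquad(4\le R\le k).
\end{equation}

\emph{Step 2: choice of $\Lambda$.}
Put $S^*(R)=\sup_{[R,k]}S$. For $\Lambda=\Lambda_1$ we have $S^*(4)\le\sigma_1$. Decrease $\Lambda$ to $\Lambda_0$ in finitely many steps, each changing $u$ by at most $1$. Stop just before this inequality first fails, and call the resulting solution $u_k$. We claim that
\begin{equation}\label{eq:final}
|u_k(x)|\le C|x|(\log|x|)^{\frac1{n-3}}\qquad\text{for }|x|\le c\sqrt k .
\end{equation}
If we reached $\Lambda_0$, this follows from $|u_k|\le\Lambda_0|x_1|$. Otherwise the next solution has $S(R)>\sigma_1$ for some $R$, and $R\le k/2$ by \eqref{eq:outer}. So $u_k$ has $S(R+1)\ge\sigma_1/2$. Thus
\[
\sigma_1/2\le S^*(4)\le\sigma_1 .
\]

We show next that
\begin{equation}\label{eq:lower}
S^*(R)\ge c_2(\log R)^{-\frac1{n-3}}\qquad(8\le R\le k).
\end{equation}
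Suppose that this fails at some $R$. By Lemma \ref{lem:S}(i), $x_1\le\sigma(R/2)t$ on $\Sg^+\cap\{\varrho=R/2\}$, where $\sigma$ is the solution of $\varrho\sigma'=-\sigma^{d-1}$ with $\sigma(R/2)=Cc_2(\log R)^{-1/(d-2)}$. If $c_2$ is small, $\sigma$ is defined and at most $\sigma_1/8$ on $[1,\infty)$. Lemma \ref{lem:barrier} then gives $S\le\sigma_1/4$ on $[4,R/2]$. On $[R/2,k]$ we have $S\le2S^*(R)\le\sigma_1/4$. This contradicts $S^*(4)\ge\sigma_1/2$ and proves \eqref{eq:lower}.

Given $R\in[8,k]$, choose $R'\in[R,k]$ with $S(R')\ge S^*(R)/2$. If $400R'\le k$, apply Lemma \ref{lem:S}(ii) at $R'$. If not, \eqref{eq:outer} gives $\Lambda\le3200/S(R')$, and we use $|u_k|\le\Lambda|x_1|$. In both cases $|u_k(x)|\le C|x|/S^*(R)$ for $|x|\le cS^*(R)R$. Taking $R=C|x|^2$ and using \eqref{eq:lower}, we obtain \eqref{eq:final}.

\emph{Step 3: the limit.}
By \eqref{eq:final} and the local form of Theorem \ref{thm:grad}, the gradients $Du_k$ are locally uniformly bounded on $\overline\Om$. By the H\"older and Schauder estimates for the Neumann problem, a subsequence converges smoothly on compact subsets of $\overline\Om$. The limit $u$ solves \eqref{eq:main} and has the required growth.

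It vanishes for $x_1=0$ and satisfies $|x_1|\le\sigma_1(r^2+u^2)^{1/2}$. As $\Om$ contains points with $x_1>r$, the function $u$ is not constant. The gradient of an affine solution is orthogonal to all normals of $\p\Om$, so it vanishes, because $\Om$ contains no line. Hence $u$ is not affine.
\end{proof}

\end{document}
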